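\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\height}{ht}
\newcommand{\m}{\mathfrak{m}}

\begin{document}
\title[The global dimension of $F$-modules]{A short proof that the category of $F$-modules has global dimension $d+1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a Noetherian regular ring of characteristic $p>0$ and dimension $d$. Ma proved that Lyubeznik's $F_R$-modules form a category of global dimension $d+1$, provided that $R$ is $F$-finite and has a canonical module with $F^!\omega_R\cong\omega_R$. We give a short proof that uses only injective hulls of $R$-modules and Yoneda's description of $\Ext$. It needs neither of the two hypotheses.
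\end{abstract}
\maketitle

\section{Introduction}

Hochster \cite{Ho} proved that every $F_R$-module embeds in an injective one, and Ma determined how long the resulting injective resolutions have to be:

\begin{theorem}[{\it cf.} Theorem 1.3 in \cite{Ma}]\label{Ma}
Suppose that $R$ is a regular $F$-finite ring of characteristic $p>0$ and dimension $d$, and that some canonical module of $R$ satisfies $F^!\omega_R\cong\omega_R$. Then the global dimension of the category of $F_R$-modules is $d+1$.
\end{theorem}

Ma's proof has four steps. Tensoring with $\omega_R$ identifies $F_R$-modules with unit Cartier modules. A direct limit construction shows that $\Ext$ groups of unit Cartier modules can be computed among all Cartier modules. These groups are then bounded by means of a two-step resolution over the skew polynomial ring $R\{F\}$, modeled on one of Emerton and Kisin \cite{EK}. Finally, the lower bound comes from a computation with a mapping cone of Koszul complexes.

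Blickle and Fink \cite{BF} shortened the proof of the upper bound and extended it to Cartier crystals over singular rings. Blickle, Fink, Wheeler and Zhang \cite{BFWZ} observed that the hypothesis on $\omega_R$ follows from $F$-finiteness, and proved part (1) of the theorem below for $F$-finite $R$. Both papers keep the first three steps of Ma's argument.

Our aim is to prove Theorem \ref{Ma} with none of these four steps. We write $\id_R$ and $\id_{F_R}$ for injective dimension among $R$-modules and among $F_R$-modules.

\begin{theorem}\label{main}
Let $R$ be any Noetherian regular ring of characteristic $p>0$ and finite dimension $d$.
\begin{enumerate}
\item Every $F_R$-module $N$ satisfies $\id_{F_R}N\leq\id_RN+1\leq d+1$.
\item There are $F_R$-modules $M$ and $N$ with $\Ext^{d+1}_{F_R}(M,N)\neq0$.
\end{enumerate}
Hence the global dimension of the category of $F_R$-modules is $d+1$.
\end{theorem}

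This contains Theorem \ref{Ma}, as Noetherian $F$-finite rings have finite dimension \cite{Ku76}. The proof rests on one observation. If an $F_R$-module $Q$ is injective over $R$, then each extension of $M$ by $Q$ is described by an $R$-linear map $M\to Q$. Such maps extend to any larger module, and this forces $\Ext^2_{F_R}(-,Q)=0$. Both bounds are then obtained by shifting dimensions along a minimal injective resolution over $R$.

Three ingredients come from earlier work. Lemma \ref{hull}, on Frobenius and injective hulls, is due to Huneke and Sharp \cite{HS} and Lyubeznik \cite{Ly}; we include a proof. The description of extensions by linear maps is, for $M=R$, the one in the proof of \cite[Theorem 4.5]{Ma}. The module $N$ that we use in (2) is Ma's module $R^\infty$.

Section 2 fixes notation and recalls what we need about injective $R$-modules. Section 3 contains the proof of Theorem \ref{main}.

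\section{Preliminaries}

From now on $R$ is a Noetherian regular ring of characteristic $p>0$ and finite dimension $d$. Let $F$ be the Peskine--Szpiro functor, that is, base change along the Frobenius map of $R$. It commutes with direct sums, direct limits and localization. Frobenius is faithfully flat by Kunz's theorem \cite{Ku69}. So $F$ is exact, and an $R$-linear map $s$ is injective if and only if $F(s)$ is.

\begin{definition}[{\it cf.} Definition 1.1 in \cite{Ly}]
An {\it $F_R$-module} is a pair consisting of an $R$-module $M$ and an $R$-linear isomorphism $\theta_M\colon M\to F(M)$. A morphism $M\to N$ of $F_R$-modules is an $R$-linear map $f$ with $\theta_N\circ f=F(f)\circ\theta_M$.
\end{definition}

Since $F$ is exact, these form an abelian category, in which exactness is tested on the underlying $R$-modules. We view $\Ext^i_{F_R}(M,N)$ as Yoneda's group of classes of $i$-fold extensions \cite[Chapters III and XII]{ML}. Hochster's theorem serves only to identify these groups with the derived functors of $\Hom_{F_R}$.

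We will shift dimensions in the following form. Let
\[0\to N\to J^0\to\cdots\to J^n\to0\]
be an exact sequence of $F_R$-modules and let $i\geq1$. If $\Ext^k_{F_R}(M,J^j)=0$ for all $k\geq i$ and all $j<n$, then the long exact sequences of $\Ext$ give
\begin{equation}\label{shift}
\Ext^{n+i}_{F_R}(M,N)\cong\Ext^i_{F_R}(M,J^n).
\end{equation}

We also use the following textbook facts (see \cite[Chapter 3]{BH}), in which $E(-)$ denotes the injective hull over $R$.
\begin{itemize}
\item The injective $R$-modules are exactly the direct sums of modules $E(R/P)$ with $P$ prime. Injective hulls commute with localization.
\item If $x_1,\dots,x_h$ is a regular system of parameters of $R_P$, then $E(R/P)\cong\varinjlim_nR_P/(x_1^n,\dots,x_h^n)$, the maps being multiplication by $x_1\cdots x_h$.
\item Every $R$-module has injective dimension at most $d$. The $j$-th term of the minimal injective resolution of $R$ is $\bigoplus_{\height P=j}E(R/P)$.
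\end{itemize}

\begin{lemma}[{\it cf.} Proposition 1.5 in \cite{HS} and Example 1.2 in \cite{Ly}]\label{hull}
\leavevmode
\begin{enumerate}
\item Every injective $R$-module $I$ is isomorphic to $F(I)$.
\item If $N$ is an $F_R$-module, then its minimal injective resolution $0\to N\to I^0\to I^1\to\cdots$ over $R$ can be made an exact sequence of $F_R$-modules.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume $I=E(R/P)$. The functor $F$ carries the direct system above to its cofinal subsystem indexed by the multiples of $p$.

(2) Let $I=E(N)$. We claim that $F(N)$ is essential in $F(I)$. Otherwise some copy of $R/P$ in $F(I)$, with $P$ prime, meets $F(N)$ in zero. After localizing we may assume that $(R,P)$ is local. Then $N$ contains the socle $(0:_IP)$, and flatness of Frobenius gives
\[R/P\subseteq(0:_{F(I)}P^{[p]})=F(0:_IP)\subseteq F(N),\]
a contradiction. By the claim and (1), $F(I)$ is an injective hull of $F(N)$. Hence $\theta_N$ extends to an isomorphism $I\to F(I)$, which makes $N$ an $F_R$-submodule of $I$. Now repeat the argument with $I/N$.
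\end{proof}

The ring $R$ is an $F_R$-module through the canonical isomorphism $R\cong F(R)$. The lower bound will use one more construction.

\begin{example}[{\it cf.} Example 2.6 in \cite{Ma} for $M=R$]\label{infty}
Given an $F_R$-module $M$, let $M^\infty=\bigoplus_{i\in\mathbb Z}Mz_i$ be a direct sum of copies of $M$, with structure isomorphism
\[M^\infty\to F(M^\infty)=\bigoplus_{i\in\mathbb Z}F(M)z_i,\qquad xz_i\mapsto\theta_M(x)z_{i+1}.\]
Then $M\mapsto M^\infty$ is an exact functor on $F_R$-modules, and $M^\infty$ is injective over $R$ whenever $M$ is.
\end{example}

\section{The global dimension of $F$-modules}

Let $M$ and $Q$ be $F_R$-modules and let $u\colon M\to Q$ be any $R$-linear map. We write $X_u$ for the $R$-module $Q\oplus M$ with the structure isomorphism
\[(y,x)\mapsto\bigl(\theta_Q(y+u(x)),\ \theta_M(x)\bigr).\]
The inclusion and the projection give an extension $0\to Q\to X_u\to M\to0$ of $F_R$-modules, which is split if $u=0$.

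\begin{lemma}\label{key}
Let $M$ and $Q$ be $F_R$-modules, with $Q$ injective over $R$.
\begin{enumerate}
\item Every class in $\Ext^1_{F_R}(M,Q)$ is represented by some $X_u$.
\item $\Ext^i_{F_R}(M,Q)=0$ for all $i\geq2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) An extension $0\to Q\to X\to M\to0$ splits over $R$, so we may write $X=Q\oplus M$. As the inclusion and the projection are morphisms of $F_R$-modules, we have $\theta_X(y,x)=(\theta_Q(y)+v(x),\theta_M(x))$ for some $R$-linear map $v\colon M\to F(Q)$. Take $u=\theta_Q^{-1}\circ v$.

(2) Let $\xi\in\Ext^2_{F_R}(M,Q)$ be represented by $0\to Q\to X\to Y\to M\to0$, and let $K=\ker(Y\to M)$. In the exact sequence
\[\Ext^1_{F_R}(Y,Q)\xrightarrow{\ \rho\ }\Ext^1_{F_R}(K,Q)\xrightarrow{\ \delta\ }\Ext^2_{F_R}(M,Q),\]
the map $\delta$ is, up to sign, splicing with $0\to K\to Y\to M\to0$. So $\xi$ lies in its image. On the other hand, every $R$-linear map $u\colon K\to Q$ extends to an $R$-linear map $u'\colon Y\to Q$, and $X_u$ is the preimage of $K$ in $X_{u'}$. That is, $\rho[X_{u'}]=[X_u]$. By (1), $\rho$ is surjective, so $\delta=0$ and $\xi=0$.

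Thus $\Ext^2_{F_R}(-,Q)=0$. For $i>2$, an $i$-fold extension beginning with $Q$ is a splice of a $2$-fold extension beginning with $Q$ and an $(i-2)$-fold extension, so its class is zero as well.
\end{proof}

The upper bound, part (1) of Theorem \ref{main}, follows at once.

\begin{theorem}\label{upper}
For every $F_R$-module $N$ we have $\id_{F_R}N\leq\id_RN+1\leq d+1$.
\end{theorem}

\begin{proof}
We may assume $N\neq0$. Let $n=\id_RN\leq d$. Lemma \ref{hull} gives an exact sequence of $F_R$-modules $0\to N\to I^0\to\cdots\to I^n\to0$ with each $I^j$ injective over $R$. For every $F_R$-module $M$ and every $i\geq2$, Lemma \ref{key}(2) and (\ref{shift}) give
\[\Ext^{n+i}_{F_R}(M,N)\cong\Ext^i_{F_R}(M,I^n)=0.\qedhere\]
\end{proof}

We turn to the lower bound. Fix a maximal ideal $\m$ of height $d$. Let $E=E(R/\m)$, with any $F_R$-module structure; one exists by Lemma \ref{hull}(1). The next result is part (2) of Theorem \ref{main}.

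\begin{theorem}\label{lower}
We have $\Ext^{d+1}_{F_R}(E,R^\infty)\neq0$.
\end{theorem}

\begin{proof}
Let $I^\bullet$ be the minimal injective resolution of $R$, and put $I=I^d$. By Lemma \ref{hull} and Example \ref{infty} we have an exact sequence of $F_R$-modules
\[0\to R^\infty\to(I^0)^\infty\to\cdots\to(I^d)^\infty\to0\]
with each $(I^j)^\infty$ injective over $R$. For $j<d$ we have $\Hom_R(E,(I^j)^\infty)=0$, because $E$ is $\m$-power torsion and $\m$ is not associated to $I^j$. So the two parts of Lemma \ref{key} give $\Ext^k_{F_R}(E,(I^j)^\infty)=0$ for all $k\geq1$ and $j<d$. By (\ref{shift}),
\[\Ext^{d+1}_{F_R}(E,R^\infty)\cong\Ext^1_{F_R}(E,I^\infty).\]

Choose an $R$-linear embedding $\iota\colon E\to I$, and define $u\colon E\to I^\infty$ by $u(x)=\iota(x)z_0$. It remains to see that the extension $X_u$ does not split. A section $E\to X_u$ would have the form $x\mapsto(\sum_is_i(x)z_i,\,x)$ with $R$-linear maps $s_i\colon E\to I$. Comparing coefficients of $z_{i+1}$, its compatibility with the structure isomorphisms reads
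\begin{equation}\label{section}
F(s_{i+1})\circ\theta_E=
\begin{cases}
\theta_I\circ s_i&\text{if }i\neq0,\\
\theta_I\circ(s_0+\iota)&\text{if }i=0.
\end{cases}
\end{equation}
Let $e$ generate the socle of $E$. Every nonzero submodule of $E$ contains $e$, so an $R$-linear map out of $E$ kills $e$ exactly when it is not injective. Since $F$ preserves and reflects injectivity of maps, (\ref{section}) yields
\begin{align*}
s_{i+1}(e)=0&\iff s_i(e)=0\qquad(i\neq0),\\
s_1(e)=0&\iff s_0(e)+\iota(e)=0.
\end{align*}
Now $s_i(e)=0$ for $|i|\gg0$, because $I^\infty$ is a direct sum. Ascending from very negative $i$ we get $s_0(e)=0$. Descending from very positive $i$ we get $s_0(e)+\iota(e)=0$. Hence $\iota(e)=0$, contradicting the injectivity of $\iota$.
\end{proof}

\begin{remark}
\leavevmode
\begin{enumerate}
\item Lyubeznik proved that $\id_RN\leq\dim\Supp N$ for every $F_R$-module $N$ \cite[Theorem 1.4]{Ly}. With Theorem \ref{upper} this gives $\id_{F_R}N\leq\dim\Supp N+1$. So all of \cite[Theorem A]{BFWZ} holds without $F$-finiteness.
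\item If $R$ is Noetherian and regular of infinite dimension, then the global dimension is infinite too. Indeed, Lemmas \ref{hull} and \ref{key} do not use $d<\infty$. For a maximal ideal $\m$ of height $h$, truncate $I^\bullet$ at $I=\ker(I^h\to I^{h+1})$. This module contains $E=E(R/\m)$, since $\Hom_R(E,I^{h+1})=0$. The proof of Theorem \ref{lower} does not use that $I$ is injective, so it gives $\Ext^{h+1}_{F_R}(E,R^\infty)\neq0$.
\end{enumerate}
\end{remark}

\end{document}
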